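# An entropy proof of the Kesten–Stigum theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Kesten–Stigum theorem in about a page, by computing the entropy with which the population is divided among the children of the root. One application of Jensen's inequality gives a relation from which both directions follow. The $L\log L$ condition appears because a division into $k$ parts has entropy at most $\log k$. The proof needs no change of measure, no truncated process and no summation over generations. We also treat the two companion theorems in the paper of Lyons, Pemantle and Peres, and show that a clause left unproved by their erratum is false.

## 1. Introduction

Let $(Z_n)$ be a Galton–Watson process with $Z_0=1$ and offspring variable $L$. Write $p_k=P(L=k)$, $m=EL$ and $f(s)=Es^L$, and let $q$ be the extinction probability. For $0<m<\infty$, the nonnegative martingale $W_n=Z_n/m^n$ converges almost surely to a limit $W$, and $EW\le1$ by Fatou's lemma.

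The main theorem of Lyons, Pemantle and Peres [10] is the following.

**Theorem A** (Kesten and Stigum [9]). *If $1<m<\infty$, the following are equivalent:*

(i) $P(W=0)=q$;

(ii) $EW=1$;

(iii) $E[L\log^+L]<\infty$.

### Earlier proofs

The proofs I know are of three kinds.

- **Analytic proofs** (see [2]) iterate a generating function or a functional equation for a Laplace transform. They need a lemma that converts (iii) into an integral test for $f$ near $1$.
- **Truncation proofs** (see [1]) cut off the offspring numbers at levels that depend on the generation. They then control the variance of the retained part and the mean of the discarded part, summed over all generations. The truncation proof of Tanny [13] is singled out in [10] as very short.
- **The spine proof** [10] constructs a size-biased tree and computes its density. It applies the dichotomy between absolute continuity and singularity, and then proves Seneta's theorem on branching with immigration by the Borel–Cantelli lemmas and a conditional submartingale. Waymire and Williams [14] independently used a similar method for cascades.

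Spines and truncation remain the standard tools; see, for example, the recent paper [6].

### What is new

Each of these methods first translates (iii) into a summability condition over generations or scales. The proof below removes that step, together with the auxiliary processes. It uses only the decomposition of the tree at its root. Condition (iii) enters as it stands, with $\sum_k p_k\,k\log k$ as the dominating series in one use of dominated convergence. The same relation gives necessity, sufficiency and the exact value $EW=1$. This is the sense in which the proof is simpler.

Section 2 is the complete proof. It uses Jensen's inequality, the strong law of large numbers and the standard convergence theorems for integrals. For (i) it also uses the basic fact that, when $m>1$, the fixed points of $f$ in $[0,1]$ are exactly $q<1$ and $1$.

Two earlier ideas deserve credit.

- For cascades on a regular tree, Kahane [7] combined the decomposition at the root with the monotonicity in $n$ of $EW_n^\theta$, and let $\theta\uparrow1$; see [5, Theorem 2]. His estimate sums over pairs of children, which for random $L$ would require $EL^2<\infty$. We keep the entropy itself instead, and this gives the sharp condition and its converse.
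- Under (iii), the equality in our lemma is the known value $\log m$ of the entropy of the limit uniform measure on the tree [4, 12]. There it is obtained from the Kesten–Stigum theorem. Here it is proved first, without (iii).

Sections 3 and 4 treat the companion Theorems B and C of [10]. They are not needed for Theorem A.

## 2. Proof of Theorem A

Put $W_\infty=W$. Let $(W_n^{(i)})_{0\le n\le\infty}$, $i\ge1$, be independent copies of $(W_n)_{0\le n\le\infty}$, independent of $L$. We take $L$ to be the number of children of the root, and the first $L$ copies to be the martingales of their subtrees.

For a given $n\le\infty$, abbreviate $X_i=W_n^{(i)}$ and $S_k=X_1+\dots+X_k$. With the convention $\infty+1=\infty$,

$$S_L=mW_{n+1}.\tag{1}$$

For $k\ge1$ define

$$h_n(k)=E\Big[X_1\log\frac{S_k}{X_1}\Big]\ \ge 0 .$$

Throughout, $x\log(\cdots)$ means $0$ when $x=0$. By symmetry, $kh_n(k)$ is the mean of $S_k$ times the Shannon entropy of $(X_1/S_k,\dots,X_k/S_k)$.

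**Lemma.** *For every $n\le\infty$,*

$$\sum_{k\ge1}kp_k\,h_n(k)\ \ge\ (m\log m)\,EW_n,\tag{2}$$

*with equality when $n=\infty$.*

*Proof.* For $a>0$, the function $\psi(x)=x\log(1+a/x)$ is concave on $[0,\infty)$, with values in $[0,a]$. By (1) and Jensen's inequality for the martingale, $E\psi(S_L)\le E\psi(mW_n)$. For $n=\infty$ this is an equality. Subtracting it from $E\sum_{i\le L}\psi(X_i)=mE\psi(W_n)$ gives

$$E\Big[\sum_{i\le L}X_i\log\frac{1+a/X_i}{1+a/S_L}\Big]\ \ge\ E\Big[mW_n\log\frac{1+a/W_n}{1+a/(mW_n)}\Big],$$

again with equality for $n=\infty$. If $0<x\le y$, the ratio $(1+a/x)/(1+a/y)$ increases from $1$ to $y/x$ as $a$ goes from $0$ to $\infty$. Let $a\to\infty$. By monotone convergence, the two sides tend to the two sides of (2). ∎

**If $EW>0$, then (iii) holds.** Take $n=\infty$. The strong law gives $S_k/k\to EW>0$, so $X_1\log(S_k/X_1)/\log k\to X_1$ almost surely. By Fatou's lemma,

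$$\liminf_{k\to\infty}\frac{h_\infty(k)}{\log k}\ge EW>0 .$$

By the lemma, $\sum_k kp_kh_\infty(k)$ is finite. Hence so is $\sum_k p_k\,k\log k$.

**If (iii) holds, then $EW=1$.** For each fixed $k$,

$$h_n(k)\le\log k\qquad\text{and}\qquad \lim_{n\to\infty}h_n(k)=h_\infty(k).\tag{3}$$

Indeed, $\log t\le t-1$ gives $X_1\log\frac{S_k}{kX_1}\le \frac{S_k}{k}-X_1$. The right side has mean zero, which proves the bound.

For the limit, $\log^2(1+t)\le2t$ (a consequence of $e^u\ge1+u^2/2$ for $u\geq 0$) gives

$$\Big(X_1\log\frac{S_k}{X_1}\Big)^2\le 2X_1(X_2+\dots+X_k).$$

The right side has mean at most $2(k-1)$. Thus the integrands defining $h_n(k)$ are bounded in $L^2$, hence uniformly integrable. They converge almost surely, because the integrand is a continuous function of $(X_1,\dots,X_k)\in[0,\infty)^k$. This proves (3).

By (3) and (iii), dominated convergence applies to the series in (2). Therefore

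$$(m\log m)\,EW=\sum_k kp_kh_\infty(k)=\lim_{n\to\infty}\sum_k kp_kh_n(k)\ \ge\ m\log m .$$

Since $m>1$ and $EW\le1$, we get $EW=1$.

**Conclusion.** Both (ii) and (iii) are therefore equivalent to $EW>0$. So is (i): by (1) with $n=\infty$, the number $P(W=0)$ is a fixed point of $f$, so it equals $q$ exactly when it is less than $1$. ∎

## 3. The subcritical criterion

The function $x\log x$ also gives the second $L\log L$ criterion of [10]. This time we decompose at the last generation. Assume $0<m<\infty$, and put $s_n=P(Z_n>0)$ and $c_n=s_n/m^n$.

**Theorem B** (Heathcote, Seneta and Vere-Jones [3]). *The sequence $(c_n)$ is nonincreasing. If $m<1$, the following are equivalent:*

(i) $c:=\lim c_n>0$;

(ii) $\sup_nE[Z_n\mid Z_n>0]<\infty$;

(iii) $E[L\log^+L]<\infty$.

*Proof.* A union bound over the children of the root gives $s_{n+1}\le ms_n$, so $(c_n)$ is nonincreasing. Since $E[Z_n\mid Z_n>0]=1/c_n$, (i) and (ii) are equivalent.

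Let $T_k=L_1+\dots+L_k$ be a sum of independent copies of $L$. For $1<a\le\infty$ put $\ell(x)=\log\min(x,a)$, and define

$$b_n=m^{-n}E[Z_n\ell(Z_n)]\ge0,\qquad d(k)=E\big[T_k\,(\ell(T_k)-\ell(k))\big]\quad(k\ge1).$$

Conditioning on $Z_n$ gives

$$b_{n+1}=b_n+m^{-n-1}E[d(Z_n);\,Z_n>0].\tag{4}$$

*(iii) implies (i).* Take $a=\infty$ and $\varphi(x)=x\log x$, so that $d(k)=kE\varphi(T_k/k)$. By convexity,

$$\frac1k\sum_{i\le k}\varphi(L_i)-\varphi(T_k/k)\ge0 .$$

In particular, $d(k)$ is finite. By the strong law, the left side tends almost surely to $E\varphi(L)-\varphi(m)$. Fatou's lemma then gives $\limsup_k d(k)/k\le\varphi(m)<0$.

Hence there are $C,\varepsilon>0$ with $d(k)\le C-\varepsilon k$ for all $k\ge1$. By (4), every $b_n$ is finite and

$$m(b_{n+1}-b_n)\le Cc_n-\varepsilon .$$

Since $b_n\ge0$ for all $n$, it follows that $c\ge\varepsilon/C$.

*(i) implies (iii).* Take $a<\infty$. For integers $0\le j\le t$ and $k\ge1$,

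$$t\,(\ell(t)-\ell(k))\ \ge\ j\ell(j)-jk-k .$$

Indeed, if $t\ge k$, the left side is at least $j(\ell(t)-\ell(k))\ge j\ell(j)-jk$. If $t<k$, it is at least $t\log(t/k)\ge-k$, while $j\ell(j)\le jk$.

Taking $t=T_k$ and $j=L_1$ gives $d(k)\ge E[L\ell(L)]-2k$. By (4),

$$m(b_{n+1}-b_n)\ge cE[L\ell(L)]-2 .$$

Since $b_n\le\log a$ for all $n$, we must have $E[L\ell(L)]\le2/c$. Letting $a\to\infty$ proves (iii). ∎

## 4. The critical case

The third theorem of [10] is not an $L\log L$ criterion. For completeness we include its classical proof, through the Basic Lemma of [8] (see also [2]). No novelty is claimed for this proof. We omit the trivial case $L\equiv1$.

**Theorem C** (Kolmogorov; Yaglom; Kesten, Ney and Spitzer [8]). *Let $m=1$ and $\sigma^2=\operatorname{Var}L\in(0,\infty]$. Then $ns_n\to2/\sigma^2$. If $\sigma<\infty$, the law of $Z_n/n$ given $Z_n>0$ converges to the exponential law with mean $\sigma^2/2$.*

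*Proof.* Let $g(x)=1-f(1-x)$ for $0<x\le1$. Its $n$th iterate satisfies

$$g_n(x)=E[1-(1-x)^{Z_n}]\le g_n(1)=s_n,$$

and $s_n\to0$ because the process dies out. As $x\downarrow0$, we have $g(x)/x\to1$, and Taylor's formula gives

$$\frac{x-g(x)}{x^2}=\int_0^1(1-u)f''(1-ux)\,du\ \longrightarrow\ \frac{\sigma^2}2 .$$

So the nonnegative continuous function $\rho(x)=1/g(x)-1/x$ tends to $\sigma^2/2$ at $0$, and it is bounded if $\sigma<\infty$. By telescoping and Cesàro averaging,

$$\frac1{ng_n(x)}-\frac1{nx}=\frac1n\sum_{j<n}\rho(g_j(x))\ \longrightarrow\ \frac{\sigma^2}2$$

uniformly in $x\in(0,1]$. Taking $x=1$ gives the first assertion. If $\sigma<\infty$, take $x=1-e^{-t/n}$ with $t>0$ to get

$$E[e^{-tZ_n/n}\mid Z_n>0]=1-\frac{g_n(1-e^{-t/n})}{s_n}\ \longrightarrow\ \frac1{1+t\sigma^2/2}.$$

The continuity theorem for Laplace transforms finishes the proof. ∎

Theorem C(ii) of [10] contains one more clause: if $\sigma=\infty$, then $Z_n/n$ given $Z_n>0$ tends to infinity in law. The authors' erratum [11] says that their proof of this clause is incorrect and that they have no general proof. The clause is in fact false.

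**Proposition.** *There are an offspring law with $m=1$ and $\sigma=\infty$, and integers $n_j\to\infty$, such that*

$$P\big(Z_{n_j}>\sqrt{n_j}\ \big|\ Z_{n_j}>0\big)\to0 .$$

*Proof.* We choose integers $k_1=2$ and $k_{j+1}\ge2k_j$ inductively. Set $P(L=k_j)=2^{-j}/k_j$ for $j\ge1$, and put the remaining mass at $0$. Then $EL=1$ and $EL^2=\sum_j2^{-j}k_j=\infty$.

Suppose $k_1,\dots,k_j$ have been chosen. Let $Y_n\le Z_n$ be the process obtained by deleting every family of more than $k_j$ children, with all its descendants. This is a Galton–Watson process whose offspring law is bounded, has mean $1-2^{-j}$, and depends only on $k_1,\dots,k_j$.

By Theorem B(ii) and Markov's inequality, we can choose $n=n_j\ge j$ such that

$$P(Y_n>\sqrt n)\le s/j,\qquad\text{where } s=P(Y_n>0)>0 .$$

Now choose $k_{j+1}\ge\max(2k_j,\,jn/s)$. Whatever the later choices are, $P(L>k_j)\le1/k_{j+1}$. Generations $0,\dots,n-1$ of $Z$ contain $n$ individuals in expectation, so

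$$P(Z_n\ne Y_n)\le n/k_{j+1}\le s/j .$$

Thus $P(Z_n>\sqrt n)\le2s/j$, while $P(Z_n>0)\ge s$. The conditional probability is at most $2/j$. ∎
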